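\documentclass[reqno,oneside,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\Hyp}{\mathbb{H}_\infty}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Cr}{\mathsf{Cr}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\PGL}{\mathsf{PGL}}
\newcommand{\PSL}{\mathsf{PSL}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Diag}{\mathsf{D}}
\newcommand{\Trans}{\mathsf{T}}
\newcommand{\Jonq}{\mathsf{J}}
\newcommand{\dist}{\mathsf{dist}}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}

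\begin{document}

\title[Normal subgroups of the Cremona group by ping-pong]{Proper normal subgroups of the Cremona group by ping-pong}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cantat, Guirardel and Lonjou determined which infinite order elements of the plane Cremona group, over an algebraically closed field, have a power whose normal closure is proper. We give a short proof of their theorem in every characteristic, and of their uniform result on Halphen twists. Small cancellation theory is replaced by one ping-pong argument in a weighted graph.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\bfk$ of characteristic $p\geq 0$, and write $\Cr_2(\bfk)$ for the \textbf{Cremona group} of birational self-maps of $\PP^2_\bfk$. The degree $\deg(f)$ of such a map is the common degree of three coprime forms defining it. The sequence $\deg(f^n)$ is bounded, or grows linearly, quadratically, or exponentially. Accordingly, $f$ is \textbf{elliptic}, a \textbf{Jonqui\`eres twist}, a \textbf{Halphen twist}, or \textbf{loxodromic}.

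In affine coordinates, let $\Diag$ be the group of diagonal maps $(ax,by)$ and $\Trans$ the group of translations $(x+a,y+b)$. The \textbf{monomial} maps $(x^ay^b,x^cy^d)$, with $a,b,c,d\in\Z$ and $ad-bc=\pm1$, normalize $\Diag$. When $p>0$, the elements of the normalizer of $\Trans$ are called \textbf{$p$-automorphisms}. The \textbf{normal closure} of a subset of $\Cr_2(\bfk)$ is the smallest normal subgroup containing it. The following two theorems are due to Serge Cantat, Vincent Guirardel and Anne Lonjou; they contain Theorems A, A', B and B' of \cite{CGL}.

\begin{thmA}
Suppose that $\bfk$ is algebraically closed. For $f\in\Cr_2(\bfk)$ of infinite order, the two assertions below are equivalent.
\begin{itemize}
\item[(a)] The normal closure of $f^n$ is a proper subgroup for some $n\neq0$.
\item[(b)] Either $f$ is a Halphen twist, or $f$ is loxodromic and is conjugate neither to a monomial map nor, if $p>0$, to a $p$-automorphism.
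\end{itemize}
\end{thmA}

\begin{thmB}
There is an absolute constant $n_0\geq1$ such that, for every field $\bfk$ and every set $S\subset\Cr_2(\bfk)$ of Halphen twists, the normal closure of $\{g^{n_0}\,;\,g\in S\}$ meets $\PGL_3(\bfk)$ trivially and is a free product of free abelian groups of rank at most $8$. Halphen twists exist over every field.
\end{thmB}

In \cite{CGL}, the loxodromic case is quoted from Cantat and Lamy \cite{CL} and Shepherd-Barron \cite{SB}. For Halphen twists, the authors approximate an infinite dimensional hyperbolic space by a graph, cone off a family of horoballs, modify the cones, and apply the theorem of Dahmani, Guirardel and Osin on very rotating families \cite{DGO}, which goes back to Gromov \cite{Gro}. Clay, Mangahas and Margalit \cite{CMM} proved a variant of that theorem for projection complexes, and Bestvina, Dickmann, Domat, Kwak, Patel and Stark \cite{BDDKPS} used it to shorten the proof. The proofs in \cite{DGO,CMM,BDDKPS} all rest on an inductive construction of windmills.

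We use none of these results. Take the complete graph whose vertices are the images of the class of a line and the isotropic classes attached to Halphen twists. Give the edge $xy$ the length $\sqrt{x\cdot y}$. A telescoping sum shows that a shortest path avoiding a vertex looks bounded from that vertex (Lemma~\ref{lem:sum}). This property alone, with no hyperbolicity, lets one read off ping-pong sets from lexicographically least paths (Theorem~\ref{thm:pingpong}). The same two statements handle loxodromic elements.

Section~\ref{sec:pingpong} is the new part of the proof. Section~\ref{sec:types} reproves known facts for completeness, and Section~\ref{sec:halphen} streamlines \cite[\S4]{CGL}, making no use of the genus one fibration. The external inputs are the Noether--Castelnuovo theorem, the classification by degree growth, and standard facts on surfaces and algebraic groups.

\section{Rational surfaces and hyperbolic spaces}

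In Sections 2 to 4, the field $\bfk$ is algebraically closed.

\subsection{The Picard--Manin space (see \cite{Can})}

Let $\ZZ$ be the direct limit of the N\'eron--Severi groups $\NS(X)$ of all blow-ups $X$ of the plane. It has an orthogonal basis made of the class $\bfe_0$ of a line, with $\bfe_0^2=1$, and of exceptional classes of square $-1$. The Cremona group acts on $\ZZ$, preserving the intersection form and the cone $\{x^2\geq0,\ x\cdot\bfe_0>0\}$. Two vectors of this cone have positive product unless they are isotropic and proportional. We have $\deg(f)=\bfe_0\cdot f(\bfe_0)$, so the stabilizer of $\bfe_0$ is $\PGL_3(\bfk)$. The group $\Aut(X)$ preserves $\NS(X)$ and its orthogonal complement.

In the real $\ell^2$-completion of $\ZZ$, the vectors with $z^2=1$ and $z\cdot\bfe_0>0$ form a hyperbolic space $\Hyp$, with $\cosh\dist(z,z')=z\cdot z'$.

Let $\Jonq=\PGL_2(\bfk(x))\rtimes\PGL_2(\bfk)$ be the group of birational maps preserving the subfield $\bfk(x)$ of $\bfk(x,y)$. Degrees of iterates grow at most linearly in $\Jonq$. We use the classification of \cite{Giz80,DF} in the following form; see \cite{Can}, and \cite{CD} for characteristics $2$ and $3$.
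\begin{itemize}
\item A Jonqui\`eres twist is conjugate to an element of $\Jonq$.
\item A Halphen twist is conjugate to an automorphism of a blow-up of the plane at nine points, possibly infinitely near.
\item An element is loxodromic if and only if it translates a geodesic line of $\Hyp$ non-trivially. The ends of this line, its \textbf{axis}, are then its only fixed points on $\partial\Hyp$.
\end{itemize}

\subsection{Projection to a line}

For subsets or points $u,u'$ of $\Hyp$, set $c(u,u')=\cosh\dist(u,u')$. For a geodesic line $v$, identified isometrically with $\R$, let $\pi_v\colon\Hyp\to\R$ be the nearest point projection.

\begin{lem}\label{lem:proj}
\begin{enumerate}
\item For $z,z'\in\Hyp$, we have
\[|\pi_v(z)-\pi_v(z')|^2\leq \frac{2\,c(z,z')}{c(z,v)\,c(z',v)}.\]
\item If $u$ is convex and $\pi_v(u)$ contains $t-\delta$ and $t+\delta$, with $\delta>0$, then some $z\in u$ satisfies $\pi_v(z)=t$ and $\sinh\dist(z,v)\leq1/\sinh\delta$.
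\end{enumerate}
\end{lem}

\begin{proof}
Split the ambient space into the plane spanned by $v$ and its orthogonal complement. A point of $\Hyp$ is then $z=\rho\,(\cosh t,\sinh t,\omega)$, with $t=\pi_v(z)$, $\rho=c(z,v)$ and $|\omega|=\tanh\dist(z,v)<1$. Assertion (1) follows from $z\cdot z'\geq\rho\rho'(\cosh(t-t')-1)$.

For (2), we may assume $t=0$. If $z_\pm\in u$ project to $\pm\delta$, then $z_+/\rho_++z_-/\rho_-=(2\cosh\delta,0,\omega_++\omega_-)$ is a positive multiple of a point $z\in u$. This point projects to $0$, and $\tanh\dist(z,v)\leq1/\cosh\delta$.
\end{proof}

\subsection{Algebraic subgroups}

The Cremona group has a Zariski topology, in which inversion and left and right translations are homeomorphisms. The maps of degree at most $d$ form a closed Noetherian subset. A closed subgroup of bounded degree is a linear algebraic group acting rationally on the plane, and its normalizer acts on it by algebraic automorphisms. See \cite[Corollaries 2.8, 2.9, 2.18 and Remark 2.21]{BF}.

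\begin{lem}\label{lem:orbits}
Let $A$ be a non-trivial, closed, connected, commutative subgroup of bounded degree. Assume that $A$ is a torus, or is unipotent and, if $p>0$, killed by $p$. Then either the normalizer of $A$ is conjugate to a subgroup of $\Jonq$, or $A$ is conjugate to $\Diag$ or $\Trans$. If $\dim A=1$, the first case occurs.
\end{lem}

\begin{proof}
By Weil's theorem, $A$ acts regularly on a birational model $Y$ of the plane. Suppose that no orbit is open. By Rosenlicht's theorems on connected solvable groups \cite{Ros,Pop}, the field $\bfk(Y)^A$ has transcendence degree one, and $\bfk(Y)=\bfk(Y)^A(y)$ for some $y$. By L\"uroth's theorem, $\bfk(Y)^A=\bfk(x)$ for some $x$, and the normalizer preserves this subfield.

An open orbit is a two-dimensional quotient group of $A$, on which $A$ acts by all translations. By our assumption this quotient is $\bbG_m^2$ or $\bbG_a^2$ (see \cite[Chapter VII]{Ser}).
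\end{proof}

\section{Types of birational transformations}\label{sec:types}

\subsection{Elements whose normal closure is everything}

The first lemma is due to Gizatullin \cite{Giz94}.

\begin{lem}\label{lem:all}
A normal subgroup $N$ that contains a non-trivial element of $\PGL_3(\bfk)$ or of $\Jonq$ is equal to $\Cr_2(\bfk)$.
\end{lem}

\begin{proof}
In the first case, $N$ contains the simple group $\PGL_3(\bfk)$. All involutions of $\PGL_2(\bfk)$ are conjugate, so $(1/x,1/y)$ is conjugate to $(1-x,1-y)$ and lies in $N$. By the Noether--Castelnuovo theorem, $(1/x,1/y)$ and $\PGL_3(\bfk)$ generate $\Cr_2(\bfk)$.

Now let $f=(a(x),b_x(y))$ be a non-trivial element of $N\cap\Jonq$. It does not centralize the normal subgroup $\PGL_2(\bfk(x))$ of $\Jonq$: commuting with the constant matrices forces $b_x=1$, and commuting with $(x,y+x)$ then forces $a=1$. Taking a commutator, we see that $N$ meets $\PGL_2(\bfk(x))$ non-trivially. Hence $N$ contains $\PSL_2(\bfk(x))$, and in particular the linear map $(x,y+1)$.
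\end{proof}

\begin{proof}[Proof that {\rm (a)} implies {\rm (b)} in Theorem A]
Assume that (b) fails, and let $n\neq0$. If $f$ is elliptic, the closure of $\langle f\rangle$ is an infinite commutative linear algebraic group. It contains a copy of $\bbG_a$ or $\bbG_m$, so $f$ is conjugate into $\Jonq$ by Lemma~\ref{lem:orbits}. The same holds for a Jonqui\`eres twist. In both cases Lemma~\ref{lem:all} applies to a conjugate of $f^n$.

Otherwise $f$ is loxodromic and, after conjugation, normalizes $A=\Diag$ or $\Trans$. The group $A$ is its own centralizer, because it is commutative and has an open orbit. So $f^n$ does not centralize it, and some commutator of $f^n$ with an element of $A$ is a non-trivial element of $A\subset\PGL_3(\bfk)$. Lemma~\ref{lem:all} applies again.
\end{proof}

\subsection{Loxodromic transformations}

The next proposition is, in substance, due to Shepherd-Barron \cite{SB}. Its second part follows the familiar analysis of the group fixing an axis; compare \cite{Ure}.

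\begin{pro}\label{pro:axis}
Let $f$ be loxodromic, with axis $v$ and translation length $L$.
\begin{enumerate}
\item There is $\Delta$ such that $\diam\pi_v(u)\leq\Delta$ for every image $u\neq v$ of $v$ under $\Cr_2(\bfk)$.
\item If $f$ satisfies {\rm (b)}, there is $n\geq1$ such that $hf^nh^{-1}=f^{\pm n}$ for every $h$ preserving $v$.
\end{enumerate}
\end{pro}

\begin{proof}
Set $r=\dist(\bfe_0,v)$, and parametrize $v$ so that $\pi_v(f^i\bfe_0)=iL$. An isometry that moves all the points $f^i\bfe_0$ by a bounded amount fixes both ends of $v$.

(1) Let $Z_m$ be the set of $h$ that move $f^i\bfe_0$ by at most $R=L+2r+2$ for all $|i|\leq m$. It is defined by the conditions $\deg(f^{-i}hf^i)\leq\cosh R$, so the $Z_m$ form a decreasing sequence of closed subsets of the Noetherian space $Z_0$. Fix $m$ from which this sequence is constant. The elements of $Z_m$ then fix both ends of $v$.

Suppose that $u=h(v)$ and $\diam\pi_v(u)>(2m+1)L+2$. After moving $u$ by a power of $f$, we may assume that $\pi_v(u)$ contains $[-mL-1,mL+1]$. By Lemma~\ref{lem:proj}(2) with $\delta=1$, the points $f^i\bfe_0$ with $|i|\leq m$ lie within $r+1$ of $u$. Since $hfh^{-1}$ translates $u$ by $L$, it belongs to $Z_m$. It therefore fixes the ends of $v$, and its axis $u$ equals $v$.

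(2) The pointwise stabilizer $K$ of $v$ has bounded degree and is normalized by $f$. The same is true of its closure $\overline K$. So $\overline K$ fixes both ends of $v$, and it fixes $v$ pointwise because its orbits are bounded. Thus $K$ is closed.

Suppose that $K$ is finite, and let $f^j$, $j\geq1$, centralize it. If $h$ preserves $v$, then $hf^jh^{-1}=f^{\pm j}k$ with $k\in K$, and $n=j|K|$ works.

Suppose that $K$ is infinite; we show that (b) fails. Let $A$ be minimal among the non-trivial closed connected subgroups of $K$ normalized by $f$. Its radical is $1$ or $A$. If $A$ were semisimple, its outer automorphism group would be finite, so some $f^jk$ with $j\geq1$ and $k\in A$ would centralize $A$, hence a copy of $\bbG_m$. This contradicts Lemma~\ref{lem:orbits}, since $f^jk$ is loxodromic. So $A$ is solvable. By minimality, it is commutative, and is either a torus or a unipotent group, killed by $p$ if $p>0$. By Lemma~\ref{lem:orbits}, we may assume that $A=\Diag$ or $\Trans$.

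View $f$ as a birational self-map of the group $\bbG_m^2$ or $\bbG_a^2$. The sets where $f$ and $f^{-1}$ are undefined are invariant under translations, hence empty. So $f$ is a group automorphism followed by a translation. If $A=\Trans$, then either $p>0$ and $f$ is a $p$-automorphism, or $p=0$ and $f$ is affine, which is impossible. If $A=\Diag$, then $f(z)=a\,f_M(z)$, where $f_M$ is the monomial map of some $M\in\GL_2(\Z)$. Degrees grow exponentially, so $1$ is not an eigenvalue of $M$, and $z\mapsto f_M(z)z^{-1}$ is onto. Hence $f$ has a fixed point in $\bbG_m^2$. Translating it to $(1,1)$ conjugates $f$ to $f_M$.
\end{proof}

\section{Halphen twists and translation lengths}\label{sec:halphen}

Let $X$ be a blow-up of the plane at nine points such that $\Aut(X)$ contains a Halphen twist. Its anticanonical class $\xi=3\bfe_0-\bfe_1-\dots-\bfe_9$ is primitive and isotropic. Here $\bfe_9$ is the class of the last exceptional curve, and $\xi\cdot\bfe_9=1$. A \textbf{Halphen class} is the image of such a $\xi$ under an element of $\Cr_2(\bfk)$. Every Halphen twist fixes a Halphen class.

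If $v$ is a Halphen class, the intersection form is negative semi-definite on $v^\perp$, so $\|w\|=\sqrt{-w^2}$ is a seminorm there. On the vectors having positive product with $v$, we define the pseudo-distance
\begin{equation}\label{eq:dv}
d_v(x,y)=\left\|\frac{x}{x\cdot v}-\frac{y}{y\cdot v}\right\|.
\end{equation}

\begin{pro}\label{pro:halphen}
There is an absolute constant $n_0$ with the following property. For every Halphen class $v$, the $n_0$-th powers of the elements fixing $v$ generate a free abelian group $P_v$ of rank at most $8$. Moreover $d_v(x,gx)\geq48$ for all $g\in P_v\setminus\{1\}$ and all $x\in\ZZ$ with $x\cdot v>0$.
\end{pro}

The use of B\'ezout's theorem in Step 3, and the commutator identity in Step 4, are taken from \cite{CGL}.

\begin{proof}
After conjugation, $v=\xi$. Set $\Gamma=\Aut(X)$ and $M=3^{64}$.

\smallskip
\noindent\emph{Step 1. The stabilizer of $\xi$ is $\Gamma$.} Let $h$ fix $\xi$, and write $h=\beta\alpha^{-1}$ with birational morphisms $\alpha,\beta\colon Y\to X$ from a smooth projective surface. Then $\alpha^*K_X=\beta^*K_X$ in $\NS(Y)$, so the ramification divisors of $\alpha$ and $\beta$ have the same class. They are effective, and their supports are the exceptional loci. Intersecting with the pull-back of an ample class by $\alpha$, and then by $\beta$, shows that $\alpha$ and $\beta$ contract the same curves. Thus $h\in\Gamma$.

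\smallskip
\noindent\emph{Step 2. Translation vectors.} On $\Lambda=(\xi^\perp\cap\NS(X))/\Z\xi\simeq\Z^8$, the form $\|\cdot\|^2$ is integral and positive definite. So $\Gamma$ acts on $\Lambda$ through a finite group. This finite group embeds in $\GL_8(\Z/3\Z)$ by Minkowski's lemma, so its order is at most $M$. On the kernel $\Gamma_0$ of this action,
\[\tau(g)=g\bfe_9-\bfe_9 \pmod{\Z\xi}\]
defines a homomorphism $\tau\colon\Gamma_0\to\Lambda$.

The kernel of $\tau$ is the group $F$ of automorphisms acting trivially on $\NS(X)$. Indeed, if $g\bfe_9=\bfe_9+a\xi$, taking squares gives $a=0$. For $y\in\xi^\perp\cap\NS(X)$ we have $gy=y+b\xi$, and intersecting with $g\bfe_9=\bfe_9$ gives $b=0$.

Write $x=a\bfe_9+y+z$, with $a=x\cdot\xi>0$, $y\in\xi^\perp\cap\NS(X)$ and $z\perp\NS(X)$. For $g\in\Gamma_0$ we get $\|gx-x\|^2=a^2\|\tau(g)\|^2+\|gz-z\|^2$, so
\begin{equation}\label{eq:displacement}
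d_\xi(x,gx)\geq\|\tau(g)\|.
\end{equation}

\smallskip
\noindent\emph{Step 3. The group $F$ has at most $M$ elements.} If $H$ is very ample on a surface, then $2H-E$ is very ample on its blow-up at a point, $E$ being the exceptional curve. So $2^9\bfe_0-\sum_i2^{9-i}\bfe_i$ is very ample on $X$. Its sections form a space $W$ of plane forms of degree $512$. The stabilizer $F'$ of $W$ in $\PGL_3(\bfk)$ acts algebraically on $X\subset\PP(W^*)$, and contains $F$.

Suppose that $F'$ is infinite. It then contains a subgroup $A$ isomorphic to $\bbG_a$ or $\bbG_m$. Being connected, $A$ preserves every $(-1)$-curve of $X$. An irreducible $A$-invariant plane curve is a line of fixed points or the closure of an orbit. Such curves have bounded degree, since the matrix entries of $A$ are given by fixed Laurent polynomials in one variable. As $\bfe_0^\perp$ is negative definite, $X$ has only finitely many $(-1)$-curves. So $\tau$ takes finitely many values, and $\tau=0$. Then $\Gamma$ acts on $\NS(X)$ through a finite group and contains no Halphen twist, a contradiction.

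Thus $F'$ is finite. It is cut out in the open subset $\PGL_3\subset\PP^8$ by equations of degree $512$. B\'ezout's theorem, applied to eight general linear combinations of them, gives $|F'|\leq512^8<M$.

\smallskip
\noindent\emph{Step 4. Taking powers.} Let $m=M!$, and let $\Gamma_1$ be the centralizer of $F$ in $\Gamma_0$. The $m$-th power of every element of $\Gamma$ lies in $\Gamma_1$. If $g,h\in\Gamma_1$, their commutator lies in $F$ and is central in $\Gamma_1$, so
\[(gh)^{2m}=g^{2m}h^{2m}[h,g]^{m(2m-1)}=g^{2m}h^{2m}.\]
Hence $P=\{g^{2m}\,;\,g\in\Gamma_1\}$ is a group. If $\tau(g^{2m})=0$, then $g\in F$ and $g^{2m}=1$; so $\tau$ embeds $P$ in $2m\Lambda$. With $n_0=2m^2$ we have $P_\xi\subset P$. By \eqref{eq:displacement}, the non-trivial elements of $P$ move every $x$ by at least $2m\geq48$.
\end{proof}

\section{Shortest paths and ping-pong}\label{sec:pingpong}

Let a group $G$ act on a set $V$. A \textbf{weight} is a symmetric $G$-invariant function $\lambda$ on pairs of distinct elements of $V$, whose values are square roots of positive integers. A \textbf{path} is a sequence $(x_0,\dots,x_n)$, $n\geq0$, with $x_i\neq x_{i+1}$; its length is $\sum\lambda(x_i,x_{i+1})$. Only finitely many lengths lie below a given bound, so any two points are joined by a shortest path. Such a path repeats no vertex, and its subpaths are shortest.

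\subsection{A telescoping sum}

\begin{lem}\label{lem:sum}
Let $(x_0,\dots,x_n)$ be a shortest path avoiding $v$, and set $a_i=\lambda(x_i,v)$. Then
\[\sum_{i<n}\frac{\lambda(x_i,x_{i+1})}{a_i\,a_{i+1}}\leq8\qquad\text{and}\qquad\sum_{i\leq n}\frac1{a_i^2}\leq14.\]
\end{lem}

\begin{proof}
Let $\ell_i$ be the length of $(x_0,\dots,x_i)$. Comparison with the path $(x_i,v,x_j)$ gives $|\ell_j-\ell_i|\leq a_i+a_j$. The intervals $[\ell_i-a_i,\ell_i+a_i]$ meet pairwise, so they have a common point $\ell$. With $s_i=\ell_i-\ell$, we have $a_i\geq\max(1,|s_i|)\geq(1+|s_i|)/2$.

The function $\varphi(s)=s/(1+|s|)$ takes its values in $(-1,1)$, and
\[\frac{\lambda(x_i,x_{i+1})}{a_ia_{i+1}}\leq\frac{4(s_{i+1}-s_i)}{(1+|s_i|)(1+|s_{i+1}|)}\leq4\bigl(\varphi(s_{i+1})-\varphi(s_i)\bigr).\]
The last step is an equality unless $s_i<0<s_{i+1}$, in which case it follows by clearing denominators. Summing gives the first bound. The $s_i$ are at least $1$ apart, so the second sum is at most $8\sum_{j\geq1}j^{-2}<14$.
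\end{proof}

\subsection{The free product}

Hypothesis (i) below is a bounded geodesic image property, as in \cite{MM}, and (ii) is the spinning condition of \cite{CMM}. Choosing lexicographically least paths is the classical device behind Schreier transversals.

\begin{thm}\label{thm:pingpong}
Let $C\subset V$ be $G$-invariant, let $o\in V\setminus C$, and let $\theta>0$. For each $v\in C$, let $R_v$ be a subgroup of $G$ fixing $v$, with $gR_vg^{-1}=R_{gv}$ for all $g\in G$. Let $d_v$ be a non-negative symmetric function on $(V\setminus\{v\})^2$ satisfying the triangle inequality. Assume that, for all $v\in C$,
\begin{itemize}
\item[(i)] $d_v(x,y)\leq\theta$ whenever some shortest path from $x$ to $y$ avoids $v$;
\item[(ii)] $d_v(x,gx)>4\theta$ for all $x\neq v$ and $g\in R_v\setminus\{1\}$.
\end{itemize}
Then the group $N$ generated by the $R_v$ is the free product of some of them, and no non-trivial element of $N$ fixes $o$.
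\end{thm}

\begin{proof}
\emph{Step 1. Least paths.} Let $v\in C$. By (i) we have $d_v(x,x)\leq\theta$, so by (ii) the group $R_v$ acts freely on $V\setminus\{v\}$. Also by (ii), each orbit has at most one point $y$ with $d_v(o,y)\leq2\theta$. Choose a set $\Sigma_v$ of orbit representatives containing all such points. Then choose a well-order $<_v$ on $V\setminus\{v\}$ in which each orbit is an interval starting with its representative. For $v\notin C$, let $<_v$ be any well-order on $V\setminus\{v\}$.

Order the paths with a given origin first by length. Two distinct paths of equal length agree up to some vertex $v$ and then go to different vertices; compare these with $<_v$. This is a well-order, because paths of a given length have a bounded number of steps. Denote by $[x,y]$ the least path from $x$ to $y$. Each of its subpaths is the least path between its own ends, since replacing it by a smaller one would make the whole path smaller.

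\smallskip
\noindent\emph{Step 2. The ping-pong sets.} For $v\in C$ and $x\neq v$, let $S(x)$ be the set of second vertices of shortest paths from $v$ to $x$. Its least element $\sigma_v(x)$ is the second vertex of $[v,x]$. By (i),
\begin{equation}\label{eq:close}
d_v(y,x)\leq\theta\qquad\text{for all } y\in S(x).
\end{equation}
By (ii), distinct points of $S(x)$ therefore lie in distinct $R_v$-orbits. As orbits are intervals, each $g\in R_v$ maps $S(x)$ onto $S(gx)$ preserving the order. So $\sigma_v(gx)=g\sigma_v(x)$. Set
\[U_v=\{x\neq v\,;\ \sigma_v(x)\notin\Sigma_v\}.\]
These sets have two properties.
\begin{enumerate}
\item Each $R_v$-orbit in $V\setminus\{v\}$ has exactly one point outside $U_v$.
\item If $x\in U_v$, then $[o,x]$ is $[o,v]$ followed by $[v,x]$. In particular, $o\notin U_v$.
\end{enumerate}
The first follows from the equivariance of $\sigma_v$. For the second, if $[o,x]$ avoided $v$, then (i) and \eqref{eq:close} would give $d_v(o,\sigma_v(x))\leq2\theta$, so that $\sigma_v(x)\in\Sigma_v$.

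\smallskip
\noindent\emph{Step 3. Ping-pong.} Let $B$ be the set of points of $C$ that lie in no $U_v$. The sets $U_b$, $b\in B$, are pairwise disjoint. Indeed, if $x\in U_b\cap U_{b'}$ with $b\neq b'$, then $[o,x]$ visits both $b$ and $b'$, say $b$ first. So $[b,b']$ is an initial part of $[b,x]$, and $\sigma_b(b')=\sigma_b(x)$. This gives $b'\in U_b$, contrary to $b'\in B$.

Thus $o$ and the sets $U_{b'}$, for $b'\in B\setminus\{b\}$, lie outside $U_b\cup\{b\}$. By (1), every non-trivial element of $R_b$ maps them into $U_b$. Consequently, a product $g_1\cdots g_n$ with $n\geq1$, $b_i\in B$, $g_i\in R_{b_i}\setminus\{1\}$ and $b_i\neq b_{i+1}$ maps $o$ into $U_{b_1}$, and so does not fix $o$. The $R_b$, $b\in B$, therefore generate their free product $N'$, and the stabilizer of $o$ in $N'$ is trivial.

\smallskip
\noindent\emph{Step 4. Generation.} Suppose that $N'\neq N$. Among the $w\in C$ with $R_w\not\subset N'$, take the one for which $[o,w]$ is least. Then $w\notin B$, so $w\in U_v$ for some $v\in C$. By (2), $[o,v]$ is shorter than $[o,w]$, so $R_v\subset N'$. Choose $g\in R_v$ with $g\sigma_v(w)\in\Sigma_v$. The path $[o,v]$ followed by $g[v,w]$ ends at $gw$ and has the same length as $[o,w]$. It precedes $[o,w]$, because $g\sigma_v(w)<_v\sigma_v(w)$. By minimality $R_{gw}\subset N'$, whence $R_w=g^{-1}R_{gw}g\subset N'$, a contradiction.
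\end{proof}

\section{Conclusion}

\subsection{Halphen twists}

\begin{proof}[Proof of Theorem B]
Let $G=\Cr_2(\bfk)$ act on the Picard--Manin space of an algebraic closure of $\bfk$, and let $n_0$ be given by Proposition~\ref{pro:halphen}. We may assume that $S$ is invariant under conjugation by $G$. Let $C$ be the set of Halphen classes, $o=\bfe_0$, and $V=G\bfe_0\cup C$.

The elements of $V$ are primitive vectors in the cone $\{x^2\geq0,\ x\cdot\bfe_0>0\}$. So $x\cdot y$ is a positive integer for distinct $x,y\in V$; this is the observation that separates horoballs in \cite{CGL}. Hence
\[\lambda(x,y)=\sqrt{x\cdot y}\]
is a weight. (For isotropic vectors it is Penner's lambda length \cite{Pen}.) Expanding \eqref{eq:dv} and using $x^2,y^2\geq0$, we get
\[d_v(x,y)\leq\sqrt2\,\frac{\lambda(x,y)}{\lambda(x,v)\,\lambda(y,v)}\]
for $v\in C$ and distinct $x,y\in V\setminus\{v\}$. By Lemma~\ref{lem:sum}, hypothesis (i) holds with $\theta=8\sqrt2<12$.

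Let $R_v$ be generated by the $g^{n_0}$ with $g\in S$ and $gv=v$. This family is equivariant. Since $R_v\subset P_v$, the group $R_v$ is free abelian of rank at most $8$, and (ii) holds. Every $g\in S$ fixes some $v\in C$, so the $R_v$ generate the normal closure of $\{g^{n_0}\,;\,g\in S\}$. Theorem~\ref{thm:pingpong} gives the result, because $\PGL_3(\bfk)$ fixes $o$. The existence of Halphen twists is checked in \S\ref{par:example}.
\end{proof}

\subsection{Loxodromic elements}

\begin{proof}[Proof that {\rm (b)} implies {\rm (a)} in Theorem A]
By Theorem B, we may assume that $f$ is loxodromic. Let $v_0$ be its axis, $L$ its translation length, and $G=\Cr_2(\bfk)$. Let $C$ be the set of lines $h(v_0)$, $h\in G$. Set $o=\bfe_0$ and $V=G\bfe_0\cup C$, and view the elements of $V$ as convex subsets of $\Hyp$. Define
\[\lambda(x,y)^2=\lfloor c(x,y)\rfloor+1,\qquad d_v(x,y)=\diam\pi_v(x\cup y),\]
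so that $c<\lambda^2\leq2c$.

Fix $v\in C$, and let $x\in V\setminus\{v\}$. The diameter of $\pi_v(x)$ is at most $\Delta$ by Proposition~\ref{pro:axis}(1). Its product with $\sinh\dist(x,v)$ is at most $2$ by Lemma~\ref{lem:proj}(2). Since $\cosh\leq1+\sinh$ on $[0,\infty)$, we obtain
\[\diam\pi_v(x)\leq\frac{\Delta+2}{c(x,v)}\leq\frac{2(\Delta+2)}{\lambda(x,v)^2}.\]
For distinct $x,y\in V\setminus\{v\}$, pick $z\in x$ and $z'\in y$ with $c(z,z')\leq\lambda(x,y)^2$. Lemma~\ref{lem:proj}(1) gives
\[|\pi_v(z)-\pi_v(z')|\leq\sqrt8\,\frac{\lambda(x,y)}{\lambda(x,v)\,\lambda(y,v)}.\]
Add these two estimates along a shortest path avoiding $v$. By Lemma~\ref{lem:sum}, hypothesis (i) holds with $\theta=28(\Delta+2)+8\sqrt8$.

Take $n$ as in Proposition~\ref{pro:axis}(2), and replace it by a multiple with $nL>4\theta$. The groups $R_{h(v_0)}=\langle hf^nh^{-1}\rangle$ are then well defined and equivariant. A non-trivial element of $R_v$ shifts $\pi_v$ by at least $nL$, so (ii) holds. By Theorem~\ref{thm:pingpong}, the normal closure of $f^n$ meets $\PGL_3(\bfk)$ trivially, and is therefore proper.
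\end{proof}

\subsection{An example}\label{par:example}

It remains to exhibit a Halphen twist over an arbitrary field; this is not needed for Theorem A. The curve
\[y^2+xy+ty=x^3+x\]
over $\bfk(t)$ is smooth, since $t^3$ has coefficient $1$ in its discriminant. Solving for $t$ shows that its function field is $\bfk(x,y)$. So translation by the point $Q=(0,0)$ is an element $g\in\Cr_2(\bfk)$, and it is an automorphism of the associated rational elliptic surface.

With $s=1/t$, the equation at infinity is $y^2+sxy+s^2y=x^3+s^4x$. By Tate's algorithm, that fiber has type $\mathrm{IV}^*$ in every characteristic. The section $Q$ is disjoint from the zero section $O$, and it meets the identity component of every fiber except this one. By Shioda's formula \cite{Shi}, its height is $2-4/3=2/3$, so $g^j(O)\cdot O$ grows like $j^2/3$. Thus $\deg(g^j)$ grows at least quadratically. As $g$ fixes the isotropic class of a fiber, it is not loxodromic. It is therefore a Halphen twist.

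\end{document}
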